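\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[Neumann and oblique evolution operators]{On the Neumann and oblique evolution operators with continuous coefficients in arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonautonomous elliptic operators $\A(t)$ with continuous diffusion and locally bounded drift, both possibly unbounded, in a domain which is convex or locally $C^2$-diffeomorphic to a convex set. No smoothness of the boundary is required. We prove that the Neumann condition, and more generally any H\"older continuous oblique condition of completely-$\mathcal S$ type, determines a unique evolution operator: the corresponding reflected diffusion exists and is unique in law. This extends the Stroock--Varadhan theorem to all convex domains, and the Taylor--Williams theorem to curved corners and variable coefficients in every dimension. Under a Lyapunov condition we then obtain a unique tight evolution system of measures and exponential estimates for the Neumann and the Dirichlet evolution operators.
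\end{abstract}

\maketitle

\section{Introduction}

Parabolic equations with unbounded coefficients are the Kolmogorov equations of diffusion processes. In queueing theory, population dynamics and finance the state of the process is subject to several constraints at once, so that the equation is set in an unbounded domain with edges and corners. The nonautonomous theory was first developed in the whole space (see \cite{KLL}). Angiuli and Lorenzi \cite{AL} constructed the Dirichlet and the Neumann evolution operators in a halfspace, for differentiable coefficients compatible with the reflection across the boundary, and studied their asymptotic behaviour. Smooth unbounded domains are treated in \cite{AL2}.

This paper deals with the question on which any such theory rests: does the boundary condition determine an evolution operator when neither the domain nor the coefficients are smooth? Given an open interval $I$ and an open set $\Om\subset\R^d$, we consider the operators
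\[
\A(t)=\Tr(Q(t,\cdot)D^2)+\langle b(t,\cdot),\nabla\rangle
\]
and the problem
\begin{equation}\label{PN}
\left\{
\begin{array}{ll}
D_tu(t,x)=\A(t)u(t,x), & t>s,\ x\in\Om,\\[1mm]
\langle\gamma(t,x,n),\nabla_xu(t,x)\rangle=0, & t>s,\ x\in\partial\Om,\\[1mm]
u(s,x)=f(x), & x\in\overline\Om .
\end{array}\right.
\tag{$P_{\mathcal N}$}
\end{equation}
Here $n$ is an inward normal at $x$, and $\gamma(t,x,n)=n$ gives the Neumann condition. The singular points of a convex boundary may be dense, and classical solutions need not exist. We therefore understand \eqref{PN} through the associated reflected diffusion (Definition \ref{def-sol}).

Our main result, Theorem \ref{main}, states that \emph{this diffusion exists and is unique in law whenever $\Om$ is convex, $Q$ is continuous and positive definite, and $b$ is locally bounded}. The domain may also be locally diffeomorphic to a convex set. The field $\gamma$ may be any H\"older continuous field which satisfies condition \eqref{S} below. In an orthant, \eqref{S} is the completely-$\mathcal S$ condition, which is necessary for existence already when the coefficients are constant \cite{RW}.

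For $C^2$ domains and Lipschitz continuous $\gamma$, this is the theorem of Stroock and Varadhan \cite{SV1}. In nonsmooth domains uniqueness has been obtained in three main ways.
\begin{enumerate}[\rm (a)]
\item Pathwise arguments apply to Lipschitz continuous coefficients and suitable directions of reflection \cite{Ta,LS,Sa,DI}. For continuous coefficients in a convex domain, Tanaka \cite{Ta} proved existence only.
\item Constant coefficients have been treated in cones \cite{KwW}, in orthants \cite{TW} and in convex polyhedra \cite{DW}.
\item Costantini and Kurtz have dealt with Lipschitz continuous coefficients in piecewise smooth planar domains \cite{CK1} and in domains with one singular point \cite{CK2}.
\end{enumerate}
In piecewise smooth domains of higher dimension, the invariance principle of Kang and Williams \cite{KW} takes uniqueness as an assumption. The $W^{2,p}$ theory of the oblique derivative problem in \cite{DL} requires a boundary with small Lipschitz constant. To our knowledge, Theorem \ref{main} is new both for the Neumann condition in a general convex domain and for curved corners with smooth coefficients in dimension $d\ge3$. It does not cover cusps or reentrant corners. At a vertex where the normals to the faces are linearly dependent, \eqref{S} can be stronger than the condition of \cite{DW}.

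The proof uses no estimate of second derivatives up to the boundary. We maximize $\E f(X_T)$ over all the solutions. Along any other solution the resulting function is a supermartingale, and its loss is a positive measure on the boundary. We show that this measure vanishes.

At a singular point we compare two exponents of the tangent cone. The process visits an $r$-neighbourhood of the edge about $r^{-\alpha}$ times, whereas solutions oscillate there by at most $r^{\beta}$, with $\beta>\alpha$. At a regular point both exponents equal one, and a further gain is needed. It comes from the estimate
\[
\E\int_s^T\chi_{\{\dist(X_t,\partial\Om)\le r\}}\,\omega(X_t,r)\,dt\le Cr^{1+c},
\]
where $\omega(x,r)$ is the oscillation of the normal near $x$ at scale $r$.

Several ingredients have classical origins. The maximization comes from Krylov's Markov selections (see \cite[Chap.~12]{SV2}). The induction on cones and the analysis of excursions from a vertex go back to \cite{BP,KwW,TW}. Lemma \ref{path} extends the oscillation inequalities of \cite{DW,KW}. We also use Simon's blow-up method \cite{Si} and Widman's hole-filling technique \cite{Wi}.

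Section \ref{s2} contains the assumptions, the main theorem and the proof of existence. In Section \ref{s3} we introduce the defect measure. In Sections \ref{s4} and \ref{s5} we show that it charges neither the regular nor the singular points. Section \ref{s6} concerns evolution systems of measures and asymptotic behaviour, and Section \ref{s7} presents examples. The estimate displayed above is proved in the appendix.

\subsection*{Notations}
We write $x=(x',x_d)\in\R^{d-1}\times\R$ and denote by $B_r(x)$ the closed ball. We set $C_r(t,z)=[t,t+r^2]\times(\overline\Om\cap B_r(z))$ and $C_r=C_r(0,0)$. A unit vector $n$ is an \emph{inward normal} at $x\in\partial\Om$ if $\langle n,y-x\rangle\ge-o(|y-x|)$ as $y\to x$ in $\Om$. The point $x$ is \emph{regular} if it has only one inward normal, and \emph{singular} otherwise. The \emph{spine} of a convex set is the subspace of the translations which leave it invariant. Its \emph{rank} is the codimension of the spine. The letter $C$ denotes positive constants which may change from line to line.

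\section{Main assumptions and preliminary results}\label{s2}

\begin{hyp}\label{hyp1}
\begin{enumerate}[\rm (i)]
\item Each point of $\partial\Om$ has a neighbourhood $U$ and a $C^2$-diffeomorphism $\Phi$ on $U$ such that $\Phi(U\cap\Om)=\Phi(U)\cap O$ for some open convex set $O$;
\item $Q$ is continuous, symmetric and positive definite in $I\times\overline\Om$, and $b$ is Borel measurable and locally bounded there;
\item for each $x\in\partial\Om$ a nonempty set $N(x)$ of inward normals is given, the graph of $N$ is closed, and $\gamma$ is locally H\"older continuous on $I\times{\rm graph}(N)$;
\item for any $(t,x)\in I\times\partial\Om$ and any probability measure $\lambda$ on $N(x)$,
\begin{equation}\label{S}
\max_{n\in\supp\lambda}\Big\langle n,\int\gamma(t,x,m)\,\lambda(dm)\Big\rangle>0.
\tag{$\mathcal S$}
\end{equation}
\end{enumerate}
\end{hyp}

These assumptions are invariant under time reversal. Until Section \ref{s6} we use the time direction of the process.

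\begin{defi}\label{def-sol}
A solution from $(s,x)\in I\times\overline\Om$ is an adapted triple $(X,M,\ell)$, on some filtered probability space, such that
\[
X_t=x+M_t+\int_s^tb(r,X_r)\,dr+\int_{[s,t]\times S^{d-1}}\gamma(r,X_r,n)\,\ell(dr,dn)
\]
until $(t,X_t)$ has left all the compact subsets of $I\times\overline\Om$. Here $X$ is continuous with values in $\overline\Om$, and $M$ is a continuous local martingale with $M_s=0$ and $d\langle M\rangle_t=2Q(t,X_t)dt$. The random measure $\ell$ is nonnegative and locally finite, has no atoms in time, and is carried by the pairs $(r,n)$ with $X_r\in\partial\Om$ and $n\in N(X_r)$.
\end{defi}

We write $\ell[s,t]$ for the mass of $[s,t]\times S^{d-1}$.

\begin{thm}\label{main}
Under Hypotheses $\ref{hyp1}$ the problem is well posed: for any $(s,x)\in I\times\overline\Om$ there exists a solution from $(s,x)$, and the law of $X$ is uniquely determined. These laws form a strong Markov family.
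\end{thm}

We use the following classical results.
\begin{enumerate}[\rm (F1)]
\item Solutions exist and are unique in law up to the first exit from $\Om$ \cite[Chaps.~7, 10]{SV2}. A locally bounded Borel function with the mean value property for this diffusion belongs to $W^{1,2}_{p,\rm loc}$ for all $p<\infty$ and solves $D_tv+\A(t)v=0$. It satisfies the interior H\"older estimate and, if nonnegative, the Harnack inequality of Krylov and Safonov \cite{KS}.
\item Let $Z$ be an It\^o process with $Z_0=0$, bounded drift, and bounded, uniformly positive diffusion matrix. Let $w$ be a Lipschitz path with $w(0)=0$. Then $\sup_{[0,1]}|Z-w|\le\delta$ with a probability bounded below in terms of $d$, $\delta$, those bounds and the Lipschitz constant of $w$ \cite[Sect.~I.8]{Ba}.
\end{enumerate}
We also use the standard conditioning, concatenation and localization arguments of \cite[Chap.~6]{SV2}. In particular, uniqueness of the one-dimensional distributions from all starting points implies uniqueness in law and the strong Markov property.

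\subsection{Reduction to model problems}
Fix $L,\Lambda,c_0>0$, a compact set $\mathcal N\subset\{n\in S^{d-1}:n_d\ge(1+L^2)^{-1/2}\}$ and a continuous map $\gamma_0:\mathcal N\to\R^d$ such that
\begin{equation}\label{S0}
\max_{n\in\supp\lambda}\Big\langle n,\int\gamma_0\,d\lambda\Big\rangle\ge2c_0
\end{equation}
for all probability measures $\lambda$ on $\mathcal N$. A \emph{model} is a problem with $I=\R$, $b=0$ and the following data:
\begin{enumerate}[\rm (a)]
\item $\Om=\{x_d>g(x')\}$, where $g$ is convex and $L$-Lipschitz, and the normals at the regular points belong to $\mathcal N$;
\item $N(x)$ consists of the inward normals at $x$ which belong to $\mathcal N$;
\item $Q$ is continuous in $\R^{1+d}$, with eigenvalues in $[\Lambda^{-1},\Lambda]$;
\item $\gamma$ is H\"older continuous in $\R^{1+d}\times\mathcal N$, and $|\gamma-\gamma_0|\le c_0$.
\end{enumerate}
We set $h(x)=x_d-g(x')$. The class of models is invariant under translations and parabolic dilations. A constant is \emph{universal} if it is the same for all the models in the class.

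\subsection{Pathwise estimates and existence}
In a model, an \emph{$\eps$-path} consists of continuous paths $X$ and $Z$, with $X$ in $\overline\Om$, and of a nonnegative measure $\ell$ without atoms in time, such that $dX=dZ+\int\gamma(t,X,n)\ell(dt,dn)$. We require that $\ell$ be carried by the pairs $(t,n)$ with $n\in\mathcal N$ and $\langle n,y-X_t\rangle\ge-\eps$ for all $y\in\Om$. At such times $h(X_t)\le C\eps$. Solutions are $0$-paths.

\begin{lemm}\label{path}
There exists a universal constant $C$ such that
\[
\ell[s,t]\le C\Big(\eps+\sup_{r\in[s,t]}|Z_r-Z_s-a(r)e_d|\Big)
\]
for any $\eps$-path and any continuous nondecreasing function $a$ with $a(s)=0$.
\end{lemm}

\begin{proof}
Suppose not. After rescaling and translating, we find a sequence of models and $\eps_j$-paths with $X^j_s=0$ and $\ell_j[s,t]=1$, for which the bracket tends to $0$. Shortening the intervals, we may assume that $h(X^j_t)\le C\eps_j$. Since $h(X^j_t)\ge|g_j(0)|+a_j(t)-C$, both $g_j(0)$ and $a_j(t)$ are bounded.

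Parametrize the paths by $\sigma=\ell_j[s,\cdot]+a_j$. Along a subsequence, $g_j$ converges locally uniformly to some $g$. The paths converge to a Lipschitz curve $X$ in the closed epigraph of $g$, and
\[
\dot X=\dot a\,e_d+k\Big(\int\gamma_0\,d\lambda_\sigma+\xi\Big),\qquad \dot a,k\ge0,\quad|\xi|\le c_0,\quad\int k\,d\sigma=1 .
\]
Here $k(\sigma)\lambda_\sigma(dn)d\sigma$ is the weak limit of the measures $\ell_j$. For almost every $\sigma$ with $k(\sigma)>0$, each $n\in\supp\lambda_\sigma$ is an inward normal at $X(\sigma)$. Thus $\langle n,X\rangle$ has a minimum at $\sigma$, and $\langle n,\dot X(\sigma)\rangle=0$. On the other hand, \eqref{S0} and $n_d>0$ give $\langle n,\dot X(\sigma)\rangle\ge c_0k(\sigma)$ for one such $n$. Hence $k=0$ almost everywhere, a contradiction.
\end{proof}

\begin{coro}\label{basic}
Any solution of a model from $(s,x)$ has the following properties, with universal constants.
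\begin{enumerate}[\rm (i)]
\item $\E\big(\sup_{[s,t]}|X-x|+\ell[s,t]\big)^k\le C_k(t-s)^{k/2}$ for any $k\ge1$.
\item If $\tau$ is the first time such that $|X_\tau-x|=r/2$, then $\E[(\tau-s)\wedge r^2]\ge r^2/C$.
\item Let $w:[0,1]\to\overline\Om$ be a Lipschitz path from $x$ which first moves in the direction $e_d$ and afterwards keeps a positive distance from $\partial\Om$. Then $\sup_{[0,1]}|X_{s+\cdot}-w|\le\delta$ with a probability bounded below in terms of $\delta$, that distance and the Lipschitz constant of $w$.
\end{enumerate}
\end{coro}

\begin{proof}
Lemma \ref{path} with $a=0$ and the Burkholder--Davis--Gundy inequality give (i), which implies (ii). By (F2), $M$ stays within $\delta'$ of $w-x$ with a probability bounded below. On this event, Lemma \ref{path} bounds the mass of $\ell$ during the first part of the path by $C\delta'$. If $\delta'$ is small, $X$ does not meet $\partial\Om$ afterwards, and (iii) follows.
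\end{proof}

We refer to (iii) and to its rescaled versions as \emph{steering}.

\begin{prop}\label{exist}
\begin{enumerate}[\rm (i)]
\item Suppose that the data $g,Q,\gamma$ of a sequence of models converge locally uniformly to those of a model, and that the starting points converge. Then any corresponding sequence of solutions is tight, and its limit points solve the limit model.
\item Any model has a solution from any point. It can be chosen so that $\ell$ is carried by the pairs $(t,n)$ with $n\in N_0(X_t)$, where $N_0(x)$ is the set of the limits of normals at regular points tending to $x$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Tightness follows from Corollary \ref{basic}(i). The martingale identities pass to the limit by uniform integrability, and the condition on the support of $\ell$ is closed.

(ii) Fix $x\in\partial\Om$. The Kakutani--Fan--Glicksberg fixed point theorem gives a probability measure $\lambda_x$ on $N_0(x)$ which is carried by the minimum points in $N_0(x)$ of $n\mapsto\langle n,\int\gamma_0\,d\lambda_x\rangle$. By \eqref{S0} the minimum is at least $2c_0$. So the field $V_x(t,y)=\int\gamma(t,y,n)\lambda_x(dn)$ satisfies $\langle n,V_x\rangle\ge c_0/2$ for the normals $n$ at all the regular points near $x$. Consequently, for some $\rho_x\le\eps/2$, the function $h$ increases strictly along the integral curves of $V_x$ in $B_{2\rho_x}(x)$.

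Choose a locally finite covering of $\partial\Om$ by balls $B_{\rho_x}(x)$. Run the interior diffusion until it hits $\partial\Om$, say in $B_{\rho_x}(x)$. Then switch off the noise, follow the field $\eps^{-1}V_x$ for a time $\eps\rho_x/\|\gamma\|_\infty$, and repeat. This produces an $\eps$-path, with $\ell=\eps^{-1}dt\,\lambda_x(dn)$ during the pauses. By Lemma \ref{path} the pauses do not accumulate, their total length $\eps\ell[s,t]$ tends to $0$, and the laws are tight as $\eps\to0$. Since $N_0$ has closed graph, any limit point is a solution of the required type.
\end{proof}

\begin{lemm}\label{local}
Suppose that all the models of rank at most $m$ are well posed. Let Hypotheses $\ref{hyp1}$ hold, and let $U$ be a relatively open subset of $\overline\Om$ such that $O$ can be chosen of rank at most $m$ at each point of $U\cap\partial\Om$. Then solutions exist and are unique in law up to the first exit from $U$.
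\end{lemm}

\begin{proof}
Fix $t_0\in I$ and $x_0\in U\cap\partial\Om$. By It\^o's formula, $\Phi$ transforms the problem into one of the same type. Indeed, $\gamma$ becomes $D\Phi\,\gamma$ and $n$ becomes a positive multiple of $(D\Phi^{T})^{-1}n$, so \eqref{S} is preserved. We may therefore assume that, near $x_0$, $\Om$ is the epigraph of a convex $L$-Lipschitz function.

Let $g$ be the supremum of the tangent affine functions at the regular points of a small ball $B$ around $x_0$. Its epigraph has rank at most $m$ and agrees with $\Om$ near $x_0$. Let $\mathcal N=\bigcup_{x\in B\cap\partial\Om}N(x)$. This compact set contains the normals at the regular points of the epigraph.

Extend $\gamma$ to a H\"older continuous function and set $\gamma_0=\gamma(t_0,x_0,\cdot)$. Then \eqref{S0} holds with one constant $c_0$ for all small $B$. Otherwise, there would be measures $\lambda_j$, converging to a measure $\lambda$ on $N(x_0)$, for which the left-hand side of \eqref{S0} is at most $1/j$. Each point of $\supp\lambda$ is a limit of points of $\supp\lambda_j$, so $\lambda$ would violate \eqref{S}. Composing $Q$ and $\gamma$ with the projection onto a small compact convex neighbourhood of $(t_0,x_0)$ in $I\times\overline\Om$, we obtain a model.

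Girsanov's theorem removes the drift near $(t_0,x_0)$. After this change, any stopped solution of the original problem can be continued to a solution of the model. Conversely, the solution in Proposition \ref{exist}(ii) solves the original problem locally, since $N_0(x)\subset N(x)$. The claim follows by localization.
\end{proof}

It remains to prove uniqueness for the models.

\section{Harmonic functions and the defect measure}\label{s3}

Throughout Sections \ref{s3}--\ref{s5} we deal with models. Let $U$ be a relatively open subset of $[t_0,+\infty)\times\overline\Om$. A locally bounded Borel function $v$ is \emph{harmonic} in $U$ if, from each $(t,x)\in U$, there exists a solution such that $\E v(\tau,X_\tau)=v(t,x)$ for all stopping times $\tau$ bounded by the exit time from a compact subset of $U$. Where uniqueness is known, the harmonic functions form a vector space.

\begin{lemm}\label{holder}
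There exist universal constants $a\in(0,1)$ and $C$ with the following property. If $z\in\partial\Om$ and $v$ is harmonic near $C_r(t,z)$, then in $C_{r/2}(t,z)$
\[
|v(t_1,x_1)-v(t_2,x_2)|\le Cr^{-a}\big(|t_1-t_2|^{1/2}+|x_1-x_2|\big)^a\osc_{C_r(t,z)}v .
\]
\end{lemm}

\begin{proof}
We may assume that $r=1$, $(t,z)=(0,0)$ and $0\le v\le1$ in $C_1$. Replacing $v$ with $1-v$ if necessary, we have $v(3/4,e_d/2)\ge1/2$. By the interior Harnack inequality, $v(1/2,\cdot)\ge1/C$ in a ball of universal radius around $e_d/2$. By steering, any solution from a point of $C_{1/4}$ is in this ball at time $1/2$, without having left $C_1$, with probability at least $1/C$. Hence $v\ge1/C$ in $C_{1/4}$. Iterating this decay of the oscillation at boundary points, and using the interior H\"older estimate, we get the assertion.
\end{proof}

Fix $T\in\R$ and a bounded Lipschitz function $f$. For $t\le T$ set
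\begin{equation}\label{value}
u(t,x)=\sup\{\E f(X_T):X\text{ is a solution from }(t,x)\}.
\end{equation}
By Proposition \ref{exist}, the laws of the solutions from $(t,x)$ form a nonempty compact set, which depends upper semicontinuously on $(t,x)$. These sets are stable under conditioning and concatenation. So the dynamic programming principle holds (see \cite[Sect.~12.2]{SV2}): $\E u(\tau,X_\tau)\le u(t,x)$ for any solution and any stopping time $\tau\le T$, with equality for the maximizers in \eqref{value}. In particular $u$ is harmonic, and hence continuous, for $t<T$. Moreover $|u(t,x)-f(x)|\le C\sqrt{T-t}$.

Now fix \emph{any} solution $X$ from a point $(s,x)$ with $s<T$. The continuous supermartingale $u(t,X_t)$ is a martingale minus a continuous increasing process $A$. We call
\[
\nu(B)=\E\int_s^T\chi_B(t,X_t)\,dA_t
\]
the \emph{defect measure}. Its mass is $u(s,x)-\E f(X_T)$, and by (F1) it is carried by $[s,T)\times\partial\Om$. Thus \emph{the model is well posed if $\nu=0$ for all $f$, $T$ and $X$}.

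For $z\in\partial\Om$, let $\delta_r(t,z)$ be the supremum of $u(t,z)-\E u(\tau,Y_\tau)$ over the solutions $Y$ from $(t,z)$. Here $\tau$ is the first time such that $|Y_\tau-z|=r$ or $\tau=t+r^2$. Clearly $\delta_r(t,z)\le\osc_{C_r(t,z)}u$.

\begin{lemm}\label{cover}
Let $F\subset\partial\Om$ be compact and let $J=[t_1,t_2]$, with $t_1\ge s$ and $t_2+r^2<T$. Then
\[
\nu(J\times F)\le\frac{C}{r^2}\,\sup_{J\times F}\delta_r\;\E\int_{t_1}^{t_2+r^2}\chi_{\{\dist(X_t,F)\le r\}}\,dt .
\]
\end{lemm}

\begin{proof}
Set $\sigma_0=t_1$. Let $\tau_k$ be the first time after $\sigma_k$ at which $X\in F$. Let $\sigma_{k+1}$ be the first later time at which $X$ has moved by $r$ or a time $r^2$ has elapsed. The intervals $[\tau_k,\sigma_{k+1}]$ with $\tau_k\le t_2$ cover $\{t\in J:X_t\in F\}$, and $\dist(X_t,F)\le r$ on them. Given the past at $\tau_k$, the expected increment of $A$ on the $k$-th interval is at most $\sup\delta_r$. Its expected length is at least $r^2/C$ by Corollary \ref{basic}(ii). Summing over $k$ gives the estimate.
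\end{proof}

For $z\in\partial\Om$, the functions $g_{z,r}(y')=r^{-1}(g(z'+ry')-g(z'))$ decrease to a function $g_z$ as $r\downarrow0$. The epigraph of $g_z$ is the tangent cone at $z$. It is a halfspace exactly when $z$ is regular. The \emph{tangent model} at $(t,z)$ has data $g_z$, $Q(t,z)$ and $\gamma(t,z,\cdot)$. More generally, a \emph{conical model} is a model whose domain is a cone with vertex $0$ and whose data $Q,\gamma$ do not depend on $(t,x)$.

We call a compact set $F\subset\partial\Om$ \emph{good} if $g_{z,r}\to g_z$ locally uniformly in $y'$, uniformly for $z\in F$. By Egorov's theorem, to show that $\nu$ does not charge $\R\times\Sigma$ for a Borel set $\Sigma\subset\partial\Om$, it suffices to consider the good subsets of $\Sigma$. Suppose that $F$ is good, that $F\ni z_j\to z_0$ and that $r_j\to0$. Then $g_{z_j,r_j}\to g_{z_0}$, and
\begin{equation}\label{spine}
\text{all the limit points of the sets }r_j^{-1}(F-z_j)\text{ lie in the spine of the tangent cone.}
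\end{equation}
Indeed, if $y_j\in F$ and $r_j^{-1}(y_j-z_j)\to y$, then also $g_{y_j,r_j}\to g_{z_0}$. So the cone is invariant under the translation by $y$.

We say that a function $v$, defined for $t\ge0$ on a cone, has \emph{growth $\beta$} if $\sup_{C_R}|v|\le CR^\beta$ for $R\ge1$.

\begin{lemm}\label{blow}
Let $F$ be good, $z_0\in F$, $t_0<T$ and $\beta\in(0,1)$. At least one of the following holds.
\begin{enumerate}[\rm (i)]
\item $\osc_{C_r(t,z)}u\le Cr^\beta$ for all small $r$ and all $(t,z)\in\R\times F$ near $(t_0,z_0)$.
\item The tangent model at $(t_0,z_0)$ has a nonconstant harmonic function of growth $\beta$. This function is the locally uniform limit of
\[
v_j(t,x)=m_j^{-1}\big(u(t_j+r_j^2t,z_j+r_jx)-u(t_j,z_j)\big),
\]
where $r_j\to0$ and $r_j^\beta/m_j\to0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix $r_0$ with $t_0+2r_0^2<T$. If (i) fails, there exist $(t_j,z_j)\to(t_0,z_0)$ in $\R\times F$ such that $r^{-\beta}\osc_{C_r(t_j,z_j)}u\ge j$ for some $r=\rho_j\le r_0$. Let $r_j$ maximize this quotient in $[\rho_j,r_0]$, and let $m_j$ be the corresponding oscillation. Since $u$ is bounded, $r_j\to0$ and $|v_j(t,x)|\le C(1+\sqrt t+|x|)^\beta$ for $t\ge0$, wherever $v_j$ is defined.

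By Lemma \ref{holder} a subsequence converges locally uniformly. The limit is not constant, because $\osc_{C_1}v_j=1$. Each $v_j$ is a martingale along the rescaled maximizers in \eqref{value}. This property passes to the limit by Proposition \ref{exist}(i) and Corollary \ref{basic}(i).
\end{proof}

\begin{lemm}\label{liou}
Let $v$ be harmonic and of growth $\beta<2$ for a well posed conical model. Then $v$ does not depend on $t$ and is affine along the spine. If $\beta<1$, it is constant along the spine.

Any conical model in a halfspace, with normal $n$, is well posed. In this case $v$ is affine and $\langle\nabla v,\gamma(n)\rangle=0$. In particular, $v$ is constant if $\beta<1$.
\end{lemm}

\begin{proof}
Let $\tau$ be a translation along the spine or forward in time, and set $Dv=v\circ\tau-v$. By uniqueness $Dv$ is harmonic, and by Lemma \ref{holder} it has growth $\beta-a$. Iterating, we get $D^kv=0$ when $ka>\beta$. So $j\mapsto v(\tau^j(t,x))$ is a polynomial. Its degree is at most $\beta$ for a spatial translation and at most $\beta/2$ for a translation in time. This proves the first part.

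In a halfspace, $\langle n,X\rangle$ is the one-dimensional Skorokhod reflection of the Brownian motion $\langle n,x+M\rangle$. This determines $\ell$, and hence $X$. It also shows that a harmonic function of $\langle n,x\rangle$ alone is constant. Applying this to $Dv$, we see that $v$ is the sum of a linear function and a function of $\langle n,x\rangle$. The latter is affine by the equation in the interior. Finally, $v(X)$ is a martingale only if $\langle\nabla v,\gamma(n)\rangle=0$.
\end{proof}

\section{The regular points}\label{s4}

Let $\omega(x,r)$ be the diameter of the set of the subgradients of $g$ at the points $y'$ with $|y'-x'|\le r$. This function is upper semicontinuous. Proposition \ref{app} provides $c\in(0,1]$ such that, for $r\le1$,
\begin{equation}\label{layer}
\E\int_s^T\chi_{\{h(X_t)\le r\}}dt\le Cr,\qquad\E\int_s^T\chi_{\{h(X_t)\le r\}}\,\omega(X_t,r)\,dt\le Cr^{1+c}.
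\end{equation}

\begin{prop}\label{regular}
In any model, $\nu$ does not charge the set of the pairs $(t,z)$ with $z$ regular.
\end{prop}

\begin{proof}
Let $F$ be a good set of regular points and let $J\subset[s,T)$ be a compact interval. Let $\vartheta\le1$ be the H\"older exponent of $\gamma$ and set $\sigma=\vartheta c/4$. Lemmas \ref{blow} and \ref{liou} and compactness give, for small $r$,
\begin{equation}\label{almost}
\osc_{C_r(t,z)}u\le Cr^{1-\sigma/2},\qquad(t,z)\in J\times F.
\end{equation}

\emph{Step 1.} We discard the points at which the boundary flattens too slowly. Let $F_r=\{z\in F:\omega(z,r)\ge r^{c/2}\}$. If $\dist(y,F_r)\le r$, then $h(y)\le(L+2)r$ and $\omega(y,(L+2)r)\ge r^{c/2}$. By \eqref{layer}, the expected time spent at such points is at most $Cr^{1+c/2}$. Lemma \ref{cover} and \eqref{almost} yield
\[
\nu(J\times F_r)\le Cr^{(c-\sigma)/2}.
\]
This is summable over dyadic $r$. By the Borel--Cantelli lemma and inner regularity, we may therefore assume that $\omega(z,r)\le Cr^{c/2}$ for all $z\in F$ and $r>0$.

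Let $\gamma_*=\gamma(t,z,n(z))$, where $n(z)$ is the normal at $z$. The vector $\gamma_*$ depends continuously on $(t,z)\in J\times F$, and
\begin{equation}\label{tilt}
|\gamma(t',y,n)-\gamma_*|\le Cr^{2\sigma}\quad\text{if }(t',y)\in C_r(t,z),\ y\in\partial\Om,\ n\in N(y).
\end{equation}

\emph{Step 2.} Let $E_r(t,z)$ be the minimum of $\sup_{C_r(t,z)}|u-l|$ over the affine functions $l$ of $x$ with $\langle\nabla l,\gamma_*\rangle=0$. Constants are admissible, and $\overline\Om\cap B_r(z)$ contains a ball of radius $r/C$. So \eqref{almost} shows that a minimizer satisfies
\begin{equation}\label{slope}
|\nabla l|\le Cr^{-\sigma/2}.
\end{equation}
We claim that $E_r\le Cr^{1+\sigma}$ in $J\times F$ for $r\le r_0$, with $r_0$ small.

Suppose not. As in Lemma \ref{blow}, we find $(t_j,z_j)\to(t_0,z_0)$ and $r_j\to0$ such that $m_j=E_{r_j}(t_j,z_j)$ satisfies
\[
m_j\ge jr_j^{1+\sigma},\qquad E_{Rr_j}(t_j,z_j)\le R^{1+\sigma}m_j\quad(1\le R\le r_0/r_j).
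\]
Let $l_j$ be a minimizer at scale $r_j$, and set $v_j(t,x)=m_j^{-1}(u-l_j)(t_j+r_j^2t,z_j+r_jx)$. After this normalization, the minimizers at the scales $R$ and $2R$ differ by at most $CR^{1+\sigma}$ in $C_R$, and their gradients differ by at most $CR^\sigma$. Summing over dyadic scales gives $|v_j|\le CR^{1+\sigma}$ in $C_R$ for $1\le R\le r_0/r_j$. The bound persists for larger $R$, wherever $v_j$ is defined, because $u$ is bounded and $l_j$ is affine.

Along a rescaled maximizer, $v_j$ is a martingale minus the integral of $r_jm_j^{-1}\langle\nabla l_j,\gamma-\gamma_*\rangle$ with respect to the rescaled measure $\ell$. By \eqref{tilt} and \eqref{slope}, the integrand is bounded by $CR^{2\sigma}r_j^{\sigma/2}$ in $C_R$. So the error in the mean value property tends to $0$, locally uniformly with respect to the starting point. The oscillation decay in the proof of Lemma \ref{holder} holds for $v_j$ up to this error, and $v_j$ solves the equation in the interior. Hence a subsequence converges locally uniformly to a harmonic function $v$ of growth $1+\sigma$ for the tangent model.

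By Lemma \ref{liou}, $v$ is affine and $\nabla v$ is orthogonal to $\gamma(t_0,z_0,n(z_0))$. So $v$ is a limit of affine functions which are admissible at $(t_j,z_j)$. This is impossible, since $v_j$ has distance $1$ from all such functions in $C_1$.

\emph{Step 3.} Write $u=l+(u-l)$ in $C_r(t,z)$, with $l$ a minimizer. Step 2, \eqref{tilt}, \eqref{slope} and Corollary \ref{basic}(i) give
\[
\delta_r(t,z)\le2E_r(t,z)+Cr^{-\sigma/2}r^{2\sigma}r\le Cr^{1+\sigma}.
\]
By Lemma \ref{cover} and the first estimate in \eqref{layer}, $\nu(J\times F)\le Cr^\sigma$. It remains to let $r\to0$.
\end{proof}

\section{The singular points}\label{s5}

We argue by induction on the rank. The models of rank one have only regular points, so they are well posed by Proposition \ref{regular}. Throughout this section we fix $m\ge2$ and \emph{assume that all the models of rank less than $m$ are well posed}.

\subsection{Two exponents of a cone}
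Consider a conical model whose domain $\K$ has rank between $2$ and $m$. Let $\rho(x)$ be the distance of $x$ from the spine, and set $S_r=\{x\in\overline\K:\rho(x)=r\}$. This set is connected, and it is compact modulo the spine.

The cone is the product of its spine and of a cone $\K'$ which contains no lines. Let $l$ be a linear function which is positive on $\overline{\K'}\setminus\{0\}$. Away from the origin, the map $y\mapsto(l(y),y/l(y))$ transforms $\K'$ diffeomorphically into a cylinder over a convex set. This lowers the rank by one. By Lemma \ref{local}, \emph{solutions are unique in law until they hit the spine}.

We call a function \emph{transversal} if it does not depend on $t$ and is constant along the spine. By steering and scaling, any solution leaves $\{\rho<r\}$ in expected time at most $Cr^2$.

\begin{lemm}\label{harnack}
If $w\ge0$ is bounded, transversal and harmonic in $\{r/2<\rho<2r\}$, then $\sup_{S_r}w\le C\inf_{S_r}w$, with $C$ independent of $w$ and $r$.
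\end{lemm}

\begin{proof}
Take $r=1$ and fix $x_*\in S_1\cap\K$. The interior Harnack inequality and steering give $w\ge w(x_*)/C$ on $S_1$. Chains of interior balls also give $w(y)\le Ch(y)^{-q}w(x_*)$ for $2/3\le\rho(y)\le3/2$ and some $q>0$.

Let $\eps$ be small. By the rescaled form of \eqref{layer}, a solution from $x$ spends expected time at most $C\eps\varrho^2$ in $\{h\le\eps\varrho\}$ during a time $\varrho^2$. It leaves $B_\varrho(x)$ before time $\sqrt\eps\varrho^2$ with probability at most $C\sqrt\eps$. So it reaches $\{h\ge\eps\varrho\}$ inside $B_\varrho(x)$ with probability at least $1-C\sqrt\eps$.

Let $D(x)=\min\{\rho(x)-2/3,\,3/2-\rho(x)\}$ and take $\varrho=D(x)/2>0$. Then
\[
w(x)\le C\sqrt\eps\sup_{B_\varrho(x)\cap\overline\K}w+C(\eps\varrho)^{-q}w(x_*).
\]
Multiply by $D(x)^q$ and take the supremum over $\{D>0\}$. If $2^qC\sqrt\eps\le1/2$, the first term is absorbed and we get $\sup D^qw\le Cw(x_*)$.
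\end{proof}

\begin{prop}\label{gap}
There exist $0\le\alpha<\beta<1$ with the following properties.
\begin{enumerate}[\rm (i)]
\item For any $\eps>0$ and all small $\theta$, any solution spends expected time at most $\theta^{2-\alpha-\eps}$ in $\{\rho\le\theta\}$ before it reaches $S_2$.
\item Any transversal harmonic function of growth $\beta$ is constant.
\end{enumerate}
\end{prop}

\begin{proof}
For $r>2$, let $p(r)$ be the infimum, over the starting points in $S_2$, of the probability of reaching $S_r$ before $S_1$. It is positive by steering. Set
\[
\alpha=\limsup_{r\to+\infty}\frac{\log(1/p(r))}{\log r}.
\]

\emph{Step 1: proof of} (i). Each passage from $\{\rho\le\theta\}$ to $S_{2\theta}$ takes expected time at most $C\theta^2$. From $S_{2\theta}$, the solution reaches $S_2$ before returning to $S_\theta$ with probability at least $p(2/\theta)$. So the expected time in (i) is at most $C\theta^2/p(2/\theta)$.

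\emph{Step 2: $\alpha<1$.} By \eqref{S0} and the minimax theorem, the convex hull of $N(0)$ contains a vector $e$ such that $\langle e,\gamma(n)\rangle\ge c_0$ for all $n\in N(0)$. Note that $N(x)\subset N(0)$ for all $x\in\partial\K$, and that $0\le\langle e,x\rangle\le\rho(x)$ in $\overline\K$. For small $\eta>0$, the function $\psi(x)=\langle e,x\rangle+\eta\rho(x)$ satisfies, off the spine,
\[
\eta\rho\le\psi\le2\rho,\qquad|\nabla\psi|\le2,\qquad\langle\nabla\psi,\gamma\rangle\ge0,\qquad\Tr(QD^2\psi)\ge\frac{\eta}{\Lambda\rho}.
\]
The last inequality holds because the rank is at least two. Hence $\psi^\kappa(X)$ is a local submartingale off the spine for some $\kappa<1$.

Choose $R_0$ such that $(\eta R_0)^\kappa\ge2^{1+\kappa}$. By optional stopping, a solution from $S_{R_0}$ reaches $S_r$ before $S_1$ with probability at least $r^{-\kappa}$. Thus $p(r)\ge p(R_0)r^{-\kappa}$ for $r>R_0$, and $\alpha\le\kappa$.

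\emph{Step 3: proof of} (ii). Let $v$ be transversal and harmonic, with $v(0)=0$. It is continuous by Lemma \ref{holder}. Set $V(r)=\max_{\{\rho\le r\}}|v|$. By the mean value property, $V(1)=\max_{S_1}|v|$, and $v(0)$ is an average of values of $v$ on $S_1$. So $v(x_0)=0$ for some $x_0\in S_1$.

Fix $\eps<1/2$ and a large $r$. Let $\tau$ be the exit time from $\{\eps<\rho<r\}$, and set
\[
w(x)=\mathbb P_x(X_\tau\in S_r),\qquad\tilde v(x)=\E_x\big[v(X_\tau)\chi_{S_r}(X_\tau)\big].
\]
Then $|v-\tilde v|\le V(\eps)$ and $|\tilde v|\le V(r)w$. For $1\le\varrho\le r$, let $[i_\varrho,s_\varrho]$ be the smallest interval such that $i_\varrho w\le\tilde v\le s_\varrho w$ in $\{\eps\le\rho\le\varrho\}$.

Suppose that $2\varrho\le r$. The functions $\tilde v-i_{2\varrho}w$ and $s_{2\varrho}w-\tilde v$ are nonnegative and harmonic in $\{\eps<\rho<2\varrho\}$, and their sum is $(s_{2\varrho}-i_{2\varrho})w$. Applying Lemma \ref{harnack} to them and to $w$, we find that one of them is at least $(s_{2\varrho}-i_{2\varrho})w/C$ on $S_\varrho$. Both sides vanish on $S_\eps$, so the inequality extends to $\{\eps\le\rho\le\varrho\}$. Hence $s_\varrho-i_\varrho\le(1-1/C)(s_{2\varrho}-i_{2\varrho})$. By iteration,
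\[
s_1-i_1\le Cr^{-\zeta}V(r),
\]
where $\zeta>0$ and $C$ do not depend on $v$, $\eps$ and $r$. Since $|\tilde v(x_0)|\le V(\eps)$, Lemma \ref{harnack} now yields
\[
V(1)\le CV(\eps)+Cr^{-\zeta}V(r)\inf_{S_1}w .
\]

Scaling and the Markov property give $p(r/\eps)\ge p(1/\eps)\inf_{S_1}w$. So $\inf_{S_1}w\le r^{-\alpha+o(1)}$ along a sequence $r\to+\infty$. Choose $\beta\in(\alpha,\min\{1,\alpha+\zeta\})$. If $v$ has growth $\beta$, we obtain $V(1)\le CV(\eps)$. Letting $\eps\to0$ gives $V(1)=0$. The same argument applies to the dilations of $v$, so $v\equiv0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{prop}\label{singular}
Consider a model of rank at most $m$, a good set $F$, a singular point $z_0\in F$ and $t_0\in[s,T)$. Assume that
\begin{enumerate}[\rm (a)]
\item either the tangent model at $(t_0,z_0)$ is well posed,
\item or the model is conical and $F$ is contained in its spine.
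\end{enumerate}
Then $\nu$ vanishes on a neighbourhood of $(t_0,z_0)$ in $[s,T)\times F$.
\end{prop}

\begin{proof}
Let $\alpha<\beta$ be the exponents of the tangent model, and set $\eps=(\beta-\alpha)/3$.

\emph{Step 1.} We show that alternative (ii) of Lemma \ref{blow} cannot occur. In case (a), the limit function is transversal by Lemma \ref{liou}. In case (b), the model is invariant under translations along the spine and in time. By \eqref{value} and Corollary \ref{basic}(i), $u$ is then Lipschitz continuous along the spine and $\frac12$-H\"older continuous in time. Since $r_j/m_j\to0$, the limit function is again transversal. In both cases it is constant by Proposition \ref{gap}(ii). Therefore
\begin{equation}\label{small}
\delta_r(t,z)\le Cr^\beta
\end{equation}
for small $r$ and for $(t,z)\in\R\times F$ near $(t_0,z_0)$.

\emph{Step 2.} Fix a small $\theta$. Let $r$ be small and let $(t,z)\in\R\times F$ be close to $(t_0,z_0)$. We claim that any solution starting in $B_{\theta r}(z)$ at time $t$ spends expected time at most $2\theta^{2-\alpha-\eps}r^2$ in $\{\dist(\cdot,F)\le\theta r\}$ before it leaves $C_r(t,z)$.

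If not, rescale a sequence of counterexamples with $r_j\to0$ and $(t_j,z_j)\to(t_0,z_0)$. By Proposition \ref{exist}(i) a subsequence converges to a solution of the tangent model. By \eqref{spine} and upper semicontinuity, this solution spends expected time at least $2\theta^{2-\alpha-\eps}$ in $\{\rho\le\theta\}$ before it reaches $S_2$. This contradicts Proposition \ref{gap}(i).

\emph{Step 3.} Let $[t_1,t_2]\times F'$ be a small compact neighbourhood of $(t_0,z_0)$ in $[s,T)\times F$, and set
\[
\Psi(r)=\E\int_{t_1}^{t_2+2r^2}\chi_{\{\dist(X_t,F')\le r\}}\,dt .
\]
We cover the times counted in $\Psi(\theta r)$ by successive intervals, as in Lemma \ref{cover}. Each interval starts when $X$ is within $\theta r$ of a point $z\in F'$, and ends when $X$ leaves $B_r(z)$ or a time $r^2$ has elapsed. Its conditional expected length is at least $r^2/C$, and all its times are counted in $\Psi(r)$. Step 2 gives
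\[
\Psi(\theta r)\le C\theta^{2-\alpha-\eps}\Psi(r)
\]
with a universal $C$. We may have chosen $\theta$ such that $C\le\theta^{-\eps}$. Then $\Psi(r)\le Cr^{2-\alpha-2\eps}$ along a geometric sequence $r\to0$. Lemma \ref{cover} and \eqref{small} give
\[
\nu([t_1,t_2]\times F')\le Cr^{\beta-\alpha-2\eps}=Cr^{\eps},
\]
and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
First consider a conical model of rank $m$. Solutions are unique off the spine, so $\nu$ is carried by the spine. The compact subsets of the spine are good, and Proposition \ref{singular}(b) gives $\nu=0$. Hence all the conical models of rank at most $m$ are well posed.

Now consider any model of rank $m$. Its tangent models have rank at most $m$, so they are well posed. By Proposition \ref{singular}(a), $\nu$ does not charge the singular points. By Proposition \ref{regular}, it does not charge the regular ones. So the model is well posed, and the induction is complete. Lemma \ref{local}, with $m=d$, proves the theorem.
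\end{proof}

\section{Evolution systems of measures and asymptotic behaviour}\label{s6}

We return to problem \eqref{PN}, with $I$ an open right halfline or $I=\R$.

\begin{hyp}\label{hyp2}
\begin{enumerate}[\rm (i)]
\item Hypotheses $\ref{hyp1}$ hold, $\Om\ne\R^d$ is connected and $\gamma$ does not depend on $t$;
\item $Q$, $Q^{-1}$ and $b$ are bounded in $I\times K$ for any compact set $K\subset\overline\Om$;
\item there exist $a_1,a_2>0$ and $\varphi\in C^2(\R^d)$, with $\varphi\ge1$ and $\varphi(x)\to+\infty$ as $|x|\to+\infty$, such that $\A(t)\varphi\le a_1-a_2\varphi$ in $I\times\overline\Om$ and $\langle\nabla\varphi,\gamma\rangle\le0$ on the graph of $N$.
\end{enumerate}
\end{hyp}

Let $X$ be the solution from $(-t,x)$ for the time-reversed coefficients. By (iii) it does not explode. For $s\le t$ we set
\[
(G_{\mathcal N}(t,s)f)(x)=\E f(X_{-s}).
\]
We define the Dirichlet operator $G_{\mathcal D}(t,s)$ in the same way, discarding the paths which have met $\partial\Om$. By Theorem \ref{main}, both families satisfy the evolution law. By It\^o's formula, any bounded classical solution to \eqref{PN} coincides with $G_{\mathcal N}(\cdot,s)f$.

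For bounded Borel $f$, the function $G_{\mathcal N}(\cdot,s)f$ is a strong solution of the differential equation in $\Om$, by (F1). It is locally H\"older continuous in $(s,+\infty)\times\overline\Om$, since a bounded drift affects neither steering nor the proof of Lemma \ref{holder} at scales $r\le1$.

A family $\{\mu_t\}_{t\in I}$ of probability measures is an \emph{evolution system of measures} if $\int G_{\mathcal N}(t,s)f\,d\mu_t=\int f\,d\mu_s$ for all $t>s$ and all bounded Borel $f$.

\begin{thm}\label{asym}
Under Hypotheses $\ref{hyp2}$ there exists a unique tight evolution system of measures $\{\mu_t\}_{t\in I}$ for $G_{\mathcal N}(t,s)$. It is subinvariant for $G_{\mathcal D}(t,s)$. Moreover, there exist $C,\omega_0>0$ such that
\[
\Big|(G_{\mathcal N}(t,s)f)(x)-\int f\,d\mu_s\Big|+|(G_{\mathcal D}(t,s)f)(x)|\le Ce^{-\omega_0(t-s)}\varphi(x)\,\|f/\varphi\|_\infty
\]
for any $t>s\in I$, any $x\in\overline\Om$ and any bounded Borel function $f$.
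\end{thm}

\begin{proof}
It\^o's formula gives $G_{\mathcal N}(t,s)\varphi\le e^{-a_2(t-s)}\varphi+a_1/a_2$. Fix a compact set $K\subset\overline\Om$ and a small ball $B\subset\Om$ with centre $x_0$. Steering in the local charts, (F2) and the interior Harnack inequality show that, for $f\ge0$ and $x\in K$,
\[
(G_{\mathcal N}(t,t-1)f)(x)\ge\frac1C\inf_BG_{\mathcal N}(t-\tfrac14,t-1)f\ge\frac1{C^2}(G_{\mathcal N}(t-\tfrac12,t-1)f)(x_0).
\]
By Hypotheses \ref{hyp2}(i)--(ii), $C$ does not depend on $t$.

These are the Lyapunov and the minorization conditions of \cite[Thm.~1.3]{HM}. That theorem provides $\eta>0$ and $\kappa<1$, depending only on the constants in the two conditions, such that $G_{\mathcal N}(t,t-1)^*$ contracts the distance $\int(1+\eta\varphi)\,d|\mu-\mu'|$ between probability measures by the factor $\kappa$.

Consequently, as $t\to+\infty$, $G_{\mathcal N}(t,s)^*\delta_x$ converges at the stated rate to a measure $\mu_s$ which is independent of $x$ and satisfies $\int\varphi\,d\mu_s\le a_1/a_2$. The evolution law shows that $\{\mu_s\}$ is a tight evolution system. If $\{\mu_s'\}$ is another one, then $\int f\,d\mu'_s=\int G_{\mathcal N}(t,s)f\,d\mu'_t$, which tends to $\int f\,d\mu_s$. So the two systems coincide.

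Subinvariance follows from $G_{\mathcal D}(t,s)f\le G_{\mathcal N}(t,s)f$ for $f\ge0$. By (F2), a solution from $K$ meets $\partial\Om$ within unit time with a probability bounded below. Send the killed paths to an absorbing state, at which $\varphi$ and $f$ are set equal to $0$. The minorization then holds with the Dirac mass at that state, and the same contraction gives the estimate for $G_{\mathcal D}(t,s)$.
\end{proof}

\section{Examples}\label{s7}

Let $\Om$ be any open convex set and let $N(x)$ be the set of all the inward normals at $x$. Take $\gamma(t,x,n)=\Gamma(t,x)n$, where $\Gamma$ is a locally H\"older continuous matrix field with positive definite symmetric part. For any $\lambda$, the vector $\bar n=\int n\,d\lambda$ is nonzero because $\Om$ has interior points. So $\langle\bar n,\Gamma\bar n\rangle>0$, which implies \eqref{S}. Theorem \ref{main} thus covers the Neumann condition ($\Gamma$ the identity) for any continuous $Q$. It also covers the conormal condition ($\Gamma=Q$) when $Q$ is locally H\"older continuous.

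Suppose in addition that $0\in\Om\ne\R^d$ and $\gamma=n$, and let
\[
\A(t)\zeta=(1+|x|^2)^k\Tr(B(t,x)D^2\zeta)-b_0(t)(1+|x|^2)^m\langle x,\nabla\zeta\rangle+\langle F(t,x),\nabla\zeta\rangle,
\]
with $m\ge0$ and $0\le k<m+1$. Assume that $B$ is symmetric, bounded, continuous and uniformly positive definite. Assume also that $b_0$ and $F$ are bounded and Borel measurable, and that $\inf b_0>0$. Then Theorem \ref{asym} applies with $\varphi(x)=1+|x|^2$. Operators of this type are considered in \cite{AL} in a halfspace, under conditions on the derivatives of the coefficients and on their values at the boundary.

Finally, let $\Om$ be the intersection of finitely many $C^2$ domains $\Om_i$. Assume that the inward normals $n_i(x)$ to the faces which meet at any point $x$ are linearly independent. Let $\gamma_i$ be a locally H\"older continuous field on $I\times\partial\Om_i$. Locally, $\Om$ is $C^2$-diffeomorphic to the product of an orthant and a Euclidean space. Take $N(x)=\{n_i(x):x\in\partial\Om_i\}$ and $\gamma(t,x,n_i(x))=\gamma_i(t,x)$.

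Condition \eqref{S} then says that the matrix $[\langle n_i(x),\gamma_j(t,x)\rangle]$ is strictly semimonotone. Equivalently, it is completely-$\mathcal S$: each of its principal submatrices maps some positive vector to a positive vector (see \cite[Sect.~3.9]{CPS}). Under this condition alone, Theorem \ref{main} gives existence and uniqueness in every dimension, for any continuous positive definite $Q$ and any locally bounded $b$.

\appendix
\section{An estimate of the time spent near the curved part of the boundary}

\begin{prop}\label{app}
There exists a universal constant $c\in(0,1]$ such that \eqref{layer} holds for any solution of any model. The constant $C$ depends only on $T-s$ and on universal quantities.
\end{prop}

\begin{proof}
Let $\phi$ be a smooth, convex and $L$-Lipschitz function of $x'$, regarded as a function of $x$. Set $\mu(dt)=\Tr(QD^2\phi)(t,X_t)\,dt$, which is nonnegative. It\^o's formula and Corollary \ref{basic}(i) give $\E\mu[s,T]\le C$.

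\emph{Step 1.} Let $g^r$ be the convolution of $g$ with a standard mollifier of radius $r$, and set $Y=X_d-g^r(X')$. Then $|Y-h(X)|\le Lr$. The quadratic variation of $Y$ grows at rate at least $1/C$. Its finite variation part has bounded expected total variation, by the previous remark with $\phi=g^r$. Apply It\^o's formula to $P(Y)$, where $P$ is convex, $|P'|\le1$ and $P''\ge1/(Cr)$ in $[-(L+1)r,(L+1)r]$. This gives the first estimate in \eqref{layer}.

\emph{Step 2.} Set $\Theta(r,T)=\E\mu\{t\le T:h(X_t)\le r\}$. We prove that
\begin{equation}\label{hole}
\Theta(r,T)\le\kappa\,\Theta(Kr,T+2r^2)
\end{equation}
with universal constants $\kappa<1$ and $K>2$.

Let $\sigma_0=s$. Let $\tau_k$ be the first time after $\sigma_k$ at which $h(X)\le r$, and let $\sigma_{k+1}$ be the first later time at which $|X-X_{\tau_k}|=4r$. The intervals $[\tau_k,\sigma_{k+1}]$ cover $\{t:h(X_t)\le r\}$.

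Condition on the past at $\tau_k$ and write $x=X_{\tau_k}$. Let $\psi\ge0$ be $\phi$ minus its tangent affine function at $x'$, and let $m_k$ be the maximum of $\psi$ on $\{|y'-x'|\le8r\}$. By convexity,
\begin{enumerate}[\rm (a)]
\item $|\nabla\psi|\le m_k/(4r)$ where $|y'-x'|\le4r$;
\item $\psi\le\eps m_k/8$ where $|y'-x'|\le\eps r$, for $\eps\le1$;
\item $\psi\ge m_k$ in a halfspace $\Pi=\{\langle y'-x',e\rangle\ge8r\}$, with $|e|=1$.
\end{enumerate}

By \eqref{S0} and the minimax theorem, there exists $e_0$ with $|e_0|\le1$ and $\langle e_0,\gamma\rangle\ge c_0$ everywhere. Optional stopping for $\langle e_0,X\rangle$ bounds the conditional expectation of $\ell[\tau_k,\sigma_{k+1}]$ by $4r/c_0$. It\^o's formula and (a) then give
\begin{equation}\label{upper}
\E\big[\mu[\tau_k,\sigma_{k+1}]\,\big|\,\mathcal F_{\tau_k}\big]\le Cm_k .
\end{equation}

We now recover a comparable mass away from the boundary. Let $H=11(L+1)+1$, $K=2H+1$ and $y=x+Hre_d$, so that $r<h\le Kr$ in $B_{10r}(y)$. For $\eps\le1/(4L+4)$, let $\mathcal E_k$ be the event that, during $[\tau_k,\tau_k+r^2]$, $X$ stays within $\eps r$ of the uniform motion from $x$ to $y$. By steering, its conditional probability is at least some universal $p_\eps>0$. On $\mathcal E_k$ we have $\sigma_{k+1}<\tau_k+r^2$, and $h(X)\ge2r$ between these two times.

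On $\mathcal E_k$, let $J_k$ be the interval which starts at $\tau_k+r^2$ and ends when $X$ leaves $B_{10r}(y)$ or a time $r^2$ has elapsed. Then $J_k\subset(\sigma_{k+1},\tau_{k+1})$, and there is no reflection during $J_k$. Apply (F2) to the uniform motion with displacement $9r(e,0)$. It shows that $X$ lies in $\Pi$ at the end of $J_k$ with conditional probability at least a universal $p_1>0$, independent of $\eps$. Choose $\eps\le p_1$. It\^o's formula, (b) and (c) give
\begin{equation}\label{lower}
\E\big[\chi_{\mathcal E_k}\mu(J_k)\,\big|\,\mathcal F_{\tau_k}\big]\ge p_\eps(p_1-\eps/8)m_k\ge m_k/C .
\end{equation}

The intervals $J_k$ are disjoint, and $r<h(X)\le Kr$ on them. Summing \eqref{upper} and \eqref{lower} over the indices with $\tau_k\le T$, we get
\[
\Theta(r,T)\le C\big(\Theta(Kr,T+2r^2)-\Theta(r,T)\big).
\]
This is \eqref{hole}, with $\kappa=C/(C+1)$. Iterate it until the radius exceeds $1$. The final time increases by at most $4$, so that $\Theta(r,T)\le Cr^c$ for a universal $c\in(0,1]$.

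\emph{Step 3.} Let $B'$ be the ball of $\R^{d-1}$ with centre $x'$ and radius $2r$. The measure $D^2g$ is nonnegative, hence controlled by $\Delta g$. Using the Poincar\'e inequality twice, we find an affine function $l$ such that the average of $|g-l|$ over $B'$ is at most $Cr^{3-d}\Delta g(B')$. On the concentric ball of radius $r$, the subgradients of the convex function $g-l$ are bounded by $C/r$ times this average \cite[Sect.~6.3]{EG}. Hence
\[
\omega(x,r)\le Cr^{2-d}\Delta g(B')\le Cr\,\Delta g^{4r}(x').
\]
Step 2, with $\phi=g^{4r}$, now gives the second estimate in \eqref{layer}.
\end{proof}

\end{document}
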